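# Learning subadditive valuations by sorting and covering

Claude

*Autonomous unpublished manuscript*

## Abstract

Balcan, Constantin, Iwata and Wang proved that the best approximation factor for PMAC-learning XOS or subadditive valuations on $n$ items is $\tilde\Theta(\sqrt n)$. We give a short, self-contained proof with no logarithmic losses. The learner sorts the examples by value and makes one pass through them, maintaining two sets of items. Its analysis is a counting argument and a union bound. It learns every subadditive valuation within a factor $2\sqrt n$, improving on $O(\sqrt n\log n)$, from an asymptotically optimal number of examples.

## 1. Introduction

### The model

A *valuation* is a monotone function $f:2^{[n]}\to\mathbb R_{\ge0}$. It is *subadditive* if $f(S\cup T)\le f(S)+f(T)$ for all $S,T$. It is *XOS* if it is a maximum of finitely many additive functions with nonnegative weights. Every XOS valuation is subadditive.

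In the PMAC model of Balcan and Harvey [3], a learner receives $m$ examples $S$, drawn independently from an unknown distribution $D$, together with their labels $f(S)$. It outputs a valuation $h$. For a factor $\alpha\ge1$, the *error* of $h$ is the probability over $S\sim D$ that
$$h(S)\le f(S)\le\alpha\,h(S)$$
fails.

An *$(\alpha,\varepsilon,\delta)$-learner* for a class has error at most $\varepsilon$ with probability at least $1-\delta$, for every $D$ and every $f$ in the class. The class is *PMAC-learnable with factor $\alpha$* if this can be achieved with sample size and running time polynomial in $n$, $1/\varepsilon$ and $1/\delta$. We count a comparison of two labels as one step.

### Previous results

The main theorem of Balcan, Constantin, Iwata and Wang [2, Theorem 1] says that the best factor is $\tilde\Theta(\sqrt n)$ for both classes. It consists of the following bounds.

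- **Upper bounds:** $O(\sqrt n)$ for XOS and $O(\sqrt n\log n)$ for subadditive valuations, in polynomial time from $O(\frac n\varepsilon\log\frac n{\delta\varepsilon})$ examples.
- **Lower bound:** $\Omega(\sqrt n/\log n)$ for XOS, for any learner with polynomially many examples.

Their proof of the upper bounds builds on [9] and [3]. It uses:

1. the equivalence of XOS and fractional subadditivity;
2. linear programming duality;
3. John's ellipsoid theorem;
4. the $O(\log n)$-approximation of subadditive valuations by XOS valuations;
5. a randomized reduction to learning halfspaces, with linear programming and VC bounds;
6. a separate argument for sets of value zero.

Badanidiyuru et al. [1] also used ellipsoids to obtain polynomial-size approximations, called *sketches*, of subadditive valuations within $\sqrt n\,\mathrm{polylog}\,n$. They showed that XOS valuations need not have $o(\sqrt n)$-sketches. Bhaskar and Kumar [4] used bounds on cover-free families to rule out PMAC-learning subadditive valuations with factor $o(\sqrt n)$.

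The simplest earlier approach to the upper bound that I know is the sketch of Cohavi and Dobzinski [6], which replaces the ellipsoid by greedy packings of disjoint bundles. It still uses ingredient 4, as well as a reduction to a bounded range of values and bucketing by size and weight. It loses logarithmic factors. It also relies on oracle queries, so it is not itself a learner from random examples.

### The result

**Theorem 1.**

**(a)** For all $n\ge1$ and $\varepsilon,\delta\in(0,1)$, subadditive valuations have a deterministic $(2\sqrt n,\varepsilon,\delta)$-learner that uses
$$m=O\!\left(\frac{n+\log(1/\delta)}{\varepsilon}\right)$$
examples and time $O(mn+m\log m)$.

**(b)** Let $d\ge1$ be an integer and let $1\le\alpha\le\sqrt n/(2d)$. Every $(\alpha,\frac1{10},\frac1{10})$-learner for XOS valuations needs more than $\frac12(\sqrt n/2)^{d+1}$ examples, whatever its running time.

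For a positive integer $c$, take $d=2c$ in (b). Once $n\ge16^{c+1}$, a learner with at most $n^c$ examples must have $\alpha>\sqrt n/(4c)$. Since XOS valuations are subadditive, **the best factor for both classes is $\Theta(\sqrt n)$**. This implies all the bounds of [2] listed above.

**What is new.** The main contribution is the proof of (a), which uses none of ingredients 1–6 and no bucketing. To my knowledge, the factor $O(\sqrt n)$ for subadditive valuations and the sample bound in (a) are also new. In view of [1, 4], I do not claim the order of the lower bound as new. Part (b) follows the argument of [2], with a classical explicit set family in place of their random one.

Sections 2 and 3 prove Theorem 1 completely, without using any cited result. Section 4 is an optional refinement of the constant 2.

**Borrowed ideas.** Separating a few large sets from a small remainder is familiar from bounds on cover-free families [8, 12], and a related packing appears in [6]. Lemma 3 is the stable compression argument of Bousquet, Hanneke, Moran and Zhivotovskiy [5], which refines that of Littlestone and Warmuth [11]. The set family in Section 3 is due to Kautz and Singleton [10].

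## 2. The upper bound

We use one property of a subadditive valuation: a set covered by $r\ge1$ sets, each of value at most $t$, has value at most $rt$.

### The learner

Sort the examples so that $f(S_1)\le\dots\le f(S_m)$, breaking ties by order of arrival. Go through them in this order. Call an example *big* if it has more than $\sqrt n$ items that lie in no earlier big example. Let

- $V_j$ be the union of $S_1,\dots,S_j$;
- $U_j$ be the union of the big examples among $S_1,\dots,S_j$.

Say that a set $S$ is *caught at step* $j\in\{1,\dots,m\}$ if
$$S\subseteq V_j\qquad\text{and}\qquad|S\setminus U_j|\le\sqrt n .$$
Put $g(S)=f(S_j)$, where $j$ is the first step at which $S$ is caught, and put $g(S)=\infty$ if there is no such step. Output
$$h(S)=\min\{g(S),\,f(S_m)\}.$$

The minimum serves only to make $h$ finite: $h=g$ wherever $g$ is finite. A subset of a caught set is caught at the same step, so $h$ is monotone and hence a valuation.

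### Analysis

**Lemma 2.**

1. $f(S)\le2\sqrt n\,g(S)$ for every $S\subseteq[n]$.
2. $g(S)\le f(S)$ for every example $S$.
3. There is a set $K$ of at most $2n$ examples such that every subsample containing $K$ produces the same function $g$.

*Proof.* Each big example adds more than $\sqrt n$ items to $U$, so there are fewer than $\sqrt n$ big examples.

(1) We may assume that $S$ is caught, first at step $j$. Cover $S\cap U_j$ by the big examples among $S_1,\dots,S_j$. At most $\sqrt n$ items of $S$ remain, and each lies in one of $S_1,\dots,S_j$ because $S\subseteq V_j$. So $S$ is covered by at most $2\sqrt n$ examples, each of value at most $f(S_j)=g(S)$. (If $S$ is empty, cover it by $S_j$.)

(2) The example $S_j$ is caught at step $j$. Indeed, $S_j\subseteq V_j$, and $S_j\setminus U_j$ is empty if $S_j$ is big and has at most $\sqrt n$ items otherwise. Since the labels are sorted, $g(S_j)\le f(S_j)$.

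(3) Let $K$ consist of $S_1$, the big examples, and the examples that enlarge $V$. Then $|K|<1+\sqrt n+n$, so $|K|\le2n$. An example outside $K$ changes neither $U$ nor $V$. Hence no set is first caught at its step, and deleting it does not affect the other steps. ∎

Properties 2 and 3 imply that $g\le f$ on most of the distribution.

**Lemma 3.** Suppose a deterministic rule that maps samples to functions $g$ has properties 2 and 3, with a positive integer $\kappa$ in place of $2n$. Let $m$ be a multiple of $2\kappa$ with $m\ge(3\kappa+2\ln(1/\delta))/\varepsilon$. Then, with probability at least $1-\delta$,
$$\Pr_{S\sim D}[g(S)>f(S)]\le\varepsilon .$$

*Proof.* Call a function *bad* if it exceeds $f$ with probability more than $\varepsilon$ under $D$. Split the sample, in order of arrival, into $2\kappa$ equal blocks. For each set $I$ of $\kappa$ blocks, let $g_I$ be the function produced from those blocks alone.

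Let $E_I$ be the event that $g_I$ is bad and yet $g_I\le f$ on all $m/2$ examples outside $I$. Those examples are independent of $g_I$, so $\Pr[E_I]\le(1-\varepsilon)^{m/2}$.

Some choice of $I$ contains all of $K$, and then $g_I=g$ by property 3. If $g$ is bad, property 2 shows that this $E_I$ occurs. Therefore
$$\Pr[g\text{ is bad}]\le\sum_I\Pr[E_I]\le4^{\kappa}e^{-\varepsilon m/2}\le\delta,$$
where the last step uses $4<e^{3/2}$. ∎

*Proof of Theorem 1(a).* Take $\kappa=2n$ and the least $m$ allowed by Lemma 3. With probability at least $1-\delta$, the sets $S$ with $g(S)\le f(S)$ have $D$-measure at least $1-\varepsilon$. On these sets $g$ is finite, so $h=g$, and Lemma 2(1) gives
$$h(S)\le f(S)\le2\sqrt n\,h(S).$$

Sorting and scanning take time $O(m\log m+mn)$. The hypothesis is stored as the at most $2n$ triples $(U_j,V_j,f(S_j))$ for the steps in $K$. It can be evaluated in time $O(n^2)$. ∎

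## 3. The lower bound

*Proof of Theorem 1(b).* Let $q$ be the power of two with $\sqrt n/2<q\le\sqrt n$. Then $q>\alpha d\ge d$. Identify $q^2$ of the items with the points of $\mathbb F_q^2$. Let $\mathcal A$ be the family of graphs
$$\{(x,p(x)):x\in\mathbb F_q\}$$
of polynomials $p$ over $\mathbb F_q$ of degree at most $d$. Each graph has $q$ points, and the graphs of two distinct polynomials share at most $d<q$ points. In particular, $|\mathcal A|=q^{d+1}$.

For $\mathcal B\subseteq\mathcal A$, define
$$f_{\mathcal B}(S)=\max\{|S\cap T| : T\in\mathcal B\ \text{ or }\ |T|\le d\}.$$
This is a maximum of additive functions, so it is XOS. For $A\in\mathcal A$,
$$f_{\mathcal B}(A)=\begin{cases}q&\text{if }A\in\mathcal B,\\ d&\text{if }A\notin\mathcal B.\end{cases}$$

Let $D$ be uniform on $\mathcal A$, and let $\mathcal B$ be a uniformly random subfamily. The labels of the members of $\mathcal A$ are then independent and uniform in $\{d,q\}$.

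Condition on the $m$ labelled examples and on the learner's random choices. This fixes $h$, while the label of each unsampled $A\in\mathcal A$ is still uniform in $\{d,q\}$. Being correct for label $d$ requires $h(A)\le d$. Being correct for label $q$ requires $h(A)\ge q/\alpha>d$. So $h$ fails on each unsampled $A$ with probability at least $1/2$, and its expected error is at least
$$\frac12\left(1-\frac m{q^{d+1}}\right).$$

An $(\alpha,\frac1{10},\frac1{10})$-learner has expected error at most $\frac1{10}+\frac1{10}$ for every $\mathcal B$. Hence $m\ge\frac35q^{d+1}>\frac12(\sqrt n/2)^{d+1}$. ∎

## 4. Complements

### The leading constant

Theorem 1 of [2] specifies no constants, but for XOS valuations its proof gives the explicit factor $\sqrt{n+\varepsilon}$, which is smaller than $2\sqrt n$. A small change to our learner reaches that factor for all subadditive valuations. In fact it reaches any fixed positive multiple of $\sqrt n$ for large $n$. The cost is a larger, still polynomial, sample. The decreasing thresholds below are in the spirit of Füredi's argument [8].

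**Proposition 4.** Fix an integer $k\ge1$. If a positive integer $R$ satisfies $(R+1)(kR+2)>2n$, then subadditive valuations are PMAC-learnable with factor $R$ from $O((n^k+\log(1/\delta))/\varepsilon)$ examples. In particular, one may take

- $R=\lfloor\sqrt{2n}\rfloor$ for $k=1$;
- $R=\lfloor\sqrt n\rfloor$ for $k=2$;
- $R=\lceil\sqrt{2n/k}\,\rceil$ for any $k$.

*Proof.* Sort as before. Let $b_j$ be the number of big examples among the first $j$, and let $U_j$ be their union, with $b_0=0$ and $U_0=\emptyset$. Change two definitions.

- $S_j$ is *big* if $|S_j\setminus U_{j-1}|>k(R-b_{j-1})$.
- $S$ is *caught at step $j$* if $|S\setminus U_j|\le k(R-b_j)$ and each subset of $S$ with at most $k$ items lies inside one of $S_1,\dots,S_j$.

Define $g$ and $h$ as before. There are at most $R$ big examples, since otherwise the first $R+1$ of them would contain at least
$$\sum_{b=0}^R\bigl(k(R-b)+1\bigr)=\frac{(R+1)(kR+2)}2>n$$
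distinct items. Thus all thresholds are nonnegative. We check the three properties of Lemma 2.

(1) Suppose $S$ is first caught at step $j$. Then $S\setminus U_j$ splits into at most $R-b_j$ pieces of at most $k$ items, each lying inside one of $S_1,\dots,S_j$. Together with the $b_j$ big examples, this covers $S$ by at most $R$ examples of value at most $g(S)$. So $f(S)\le R\,g(S)$. The empty set is handled as before.

(2) The example $S_j$ is caught at step $j$. If it is big, then $S_j\setminus U_j$ is empty. Otherwise $U_j=U_{j-1}$ and $b_j=b_{j-1}$, so the size condition holds by definition. The subset condition is immediate.

(3) Let $K$ consist of $S_1$, the big examples, and the first example containing each nonempty set of at most $k$ items, when there is one. Each big example enlarges $U$, so $|K|\le1+n+n^k$. The other examples change neither the test for being big nor the test for being caught.

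Apply Lemma 3 with $\kappa=1+n+n^k$ and finish as in Theorem 1(a). For fixed $k$, all tests take polynomial time. ∎

It follows that the constant in the $\Omega(\sqrt n)$ lower bound must depend on the degree of the polynomial bounding the sample size, as it does in Theorem 1(b).

### The sample size in Theorem 1(a) is optimal

The monotone disjunctions $f_T(S)=\min\{1,|S\cap T|\}$ are XOS and form a Boolean class of VC dimension $n$. Wherever $h(S)\le f_T(S)\le\alpha h(S)$, we have $f_T(S)=1$ exactly when $h(S)>0$. So a PMAC learner with any finite factor gives a PAC learner for this class.

PAC-learning a class of VC dimension $n\ge2$ requires $\Omega((n+\log(1/\delta))/\varepsilon)$ examples when $\varepsilon\le1/8$ and $\delta\le1/100$ [7]. This matches Theorem 1(a).

### Approximation everywhere

Run the learner on the list of all $2^n$ sets. Lemma 2 shows that every subadditive valuation $f$ satisfies $g\le f\le2\sqrt n\,g$ on all sets, for a function $g$ determined by at most $2n$ sets and their values.
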